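\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage[letterpaper,margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{facts}[proposition]{Facts}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ori}{\mathbin{\overleftarrow{\times}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\title{A short proof of the generic stability of vanishing cycles\\ on surfaces in positive characteristic}
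\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved that, on a smooth surface in characteristic $p>2$, the vanishing cycles of an \'etale sheaf generically depend on only a finite jet of a transverse test function. We give a short proof in which Hensel's lemma replaces Swan conductors, the theorem of Deligne and Laumon, and the analysis of blowups. The resulting bound on the order of the jet is smaller than the original one, and it is attained by an Artin--Schreier sheaf.
\end{abstract}

\tableofcontents

\section{Introduction}
On a complex manifold, the vanishing cycles of a constructible sheaf at a smooth point of its singular support are the same for all transverse test functions (\cite[7.2.4]{KS}). For \'etale sheaves in positive characteristic, Beilinson's singular support (\cite{Bei}) allows one to speak of such functions, but the statement is false. In the presence of wild ramification, terms of high order in the function can change even the rank of the vanishing cycles.

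Question: how many terms of the function matter? Zhou (\cite{Zho}) introduced the depth to measure this, and proved that it is generically finite on a surface. Our purpose is to give a simpler proof of that theorem. We begin with the definitions of \cite{Zho}. Let $X$ be a smooth variety, $\F$ a sheaf on $X$ (see Conventions), and $(x,\xi)$ a smooth closed point of $SS\F$.

\begin{definition}[test functions and families]
A \underline{transverse test function (ttfun)} at $(x,\xi)$ is a function $g$ on an \'etale neighbourhood of $x$, with $g(x)=0$, such that the graph of $dg$ meets $SS\F$ transversely at $(x,\xi)$ and nowhere else.

A \underline{transverse test family (ttfam)} at $(x,\xi)$ consists of a connected smooth variety $T$, an \'etale neighbourhood $X'$ of $x$, an open $V\subseteq X'\times T$ containing $x_T=x\times T$, and a function $f$ on $V$ whose restriction $f_s$ to the fibre $V_s$ is a ttfun at $(x,\xi)$ for each closed point $s\in T$.
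\end{definition}

We also view $f$ as a $T$-morphism $V\to\A^1_T$, and identify $T$ with $0\times T\subseteq\A^1_T$. Let $\Phi_f(\F_V)$ be the vanishing cycles over the base $\A^1_T$ of the pullback of $\F$ to $V$. Its restriction to the oriented product $x_T\ori_{\A^1_T}(\A^1_T-T)$ is denoted by $\phi_f(\F)$.

\begin{definition}[depth]
The \underline{depth} of $\F$ at $(x,\xi)$ is the least $N\geq2$ with the following property: $\phi_f(\F)$ is a local system for every ttfam at $(x,\xi)$ whose members $f_s$ are all congruent modulo $\m_x^N$. It is $\infty$ if no $N$ has this property.
\end{definition}

From now on $X$ is a connected smooth surface. Let $U\subseteq X$ be a dense open on which $\F$ is a local system, and $D$ the reduced union of the curves contained in $X-U$. Let $\overline U\to U$ be a connected \'etale Galois covering, with group $G$, on which the cohomology sheaves of $\F$ become constant, for instance the minimal one. Let $\overline X$ be the normalisation of $X$ in $\overline U$. For $\sigma\in G$, write $I_\sigma$ for the ideal of the fixed point scheme of $\sigma$ on $\overline X$, and $ep(I_\sigma)$ for the least $a\geq0$ with $(\sqrt{I_\sigma})^a\subseteq I_\sigma$. Put
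\[
e=\max_{\sigma\neq1}ep(I_\sigma)\qquad(e=0\text{ if $G$ is trivial}).
\]
A normal surface is Cohen--Macaulay, so $\overline X\to X$ is finite and flat. Let $m$ be the largest multiplicity in its discriminant divisor ($m=0$ if this divisor is empty).

\begin{theorem}[proved in \S\ref{sec:generic}]\label{thm:main}
Let $X^\circ$ be the complement in $X$ of the finitely many singular points of $D$. There is a dense open $S\subseteq SS(\F|_{X^\circ})$ such that $\F$ has finite depth at every closed point $(x,\xi)\in S$. More precisely:

\noindent(i) If $\F$ is a local system on a punctured neighbourhood of $x$, in particular if $x\notin D$, the depth is $2$.

\noindent(ii) If $x\in D$, the zero loci of all ttfun's at $(x,\xi)$ meet $D$ at $x$ with the same multiplicity $i_x\in\{1,2\}$, and the depth is at most
\[
\max\{2,\ e\cdot i_x\cdot|G|\}.
\]
(iii) If $x\in D$, then for every ttfun $g$ at $(x,\xi)$, at most $m\,i_x/2$ blowups resolve the singularities of the curve $g^{-1}(0)\times_X\overline X$ above $x$.
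\end{theorem}

\begin{remark}
This contains \cite[Theorems 1.8 and 4.11]{Zho}. The bound given there in case (ii) is
\[
2^{M-1}\cdot i_x\cdot|G|+(2p+1)^M\cdot e\cdot i_x\cdot|G|,
\]
where $M$ is a uniform bound for the number of blowups in (iii). This exceeds $e\cdot i_x\cdot|G|$ for every $M\geq0$. We prove (iii) because the existence of an explicit $M$ is part of Zhou's statement; it plays no role in our proof of (ii). We do not assume that $\F$ has finite tor-dimension.
\end{remark}

We outline the proof. As in \cite{Zho}, it suffices to show that the family of curves $\{f_s=0\}$ is locally acyclic over $T$ relative to $\F$ (\S\ref{sec:sheaf}). Zhou does this by showing that a Swan conductor is constant along the family, which requires controlling resolutions of the preimages of the curves in $\overline X$. We show instead that the sheaf itself does not vary. A covering of one curve that splits $\overline U$ provides a root of a certain polynomial, and Hensel's lemma extends this root along the family (\S\ref{sec:lift}). So, up to extensions, $\F$ is locally pulled back from a single curve, and local acyclicity is automatic (\S\ref{sec:curves}).

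The lifting step is a form of Krasner's lemma. Hensel-type lemmas were first applied to the stability of vanishing cycles, as far as we know, by Saito (\cite[\S2.2]{Sai15}). We compare our argument with this and other earlier work at the end of \S\ref{sec:generic}.

\subsection*{Conventions}
Varieties are over an algebraically closed field $k$ of characteristic $p>2$. We fix a prime $\ell\neq p$ and put $D(X)=D^b_c(X,\mathbb Z/\ell^n)$. Objects of $D(X)$ are called sheaves, and local systems if their cohomology sheaves are locally constant. We write $X_{(x)}$ for a strict localisation, and $k\{y\}$, $k\{y,z\}$ for the henselisations of polynomial rings at the origin.

\section{Preliminaries on sheaf theory}\label{sec:sheaf}
Let $f:V\to Y$ be a morphism of varieties and $\K\in D(V)$. The nearby and vanishing cycles $\Psi=\Psi_f(\K)$ and $\Phi=\Phi_f(\K)$ live on the topos $V\ori_YY$. A point $v\leftarrow u$ of this topos is a geometric point $v$ of $V$ together with a geometric point $u$ of $Y_{(f(v))}$, and
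\[
\Phi_{v\leftarrow u}=\cone(\K_v\to\Psi_{v\leftarrow u}).
\]
The Milnor fibre at $v\leftarrow u$ is $V_{(v)}\times_{Y_{(f(v))}}u$. We say that $\K$ is \underline{locally acyclic} over $Y$ at $v$ if, for all $u$, the map from $\K_v$ to the cohomology of the Milnor fibre is an isomorphism. This condition depends only on the restriction of $\K$ to $V_{(v)}$, and is stable under shifts and cones. We use the following general results.

\begin{facts}\label{facts}
(a) (\cite[\S1.3, \S2]{Bei}) For $\F\in D(X)$, the set $SS\F\subseteq T^*X$ is closed, conical, of pure dimension $\dim X$, and contains the zero section over the support of $\F$. Suppose $q:V\to X$ is smooth, $Y$ is smooth, and no nonzero covector of $Y$ pulls back under $f$ to a covector in $dq(SS\F)$. Then $q^*\F$ is locally acyclic over $Y$.

\smallskip\noindent
(b) (\cite[2.16]{Del}) For varieties $C$ and $T$, any sheaf on $C\times T$ pulled back from $C$ is locally acyclic over $T$.

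\smallskip\noindent
(c) (\cite[6.1]{Org}; \cite[2.7, 2.8 and its proof]{Sai17}) Suppose $\K$ is locally acyclic over $Y$ outside a closed subscheme $Z\subseteq V$ that is quasi-finite over $Y$. Then $\Phi$ is constructible, and $\Psi_{v\leftarrow u}$ is the cohomology of the Milnor fibre. For $v\leftarrow t\leftarrow u$, the specialisation maps induce an isomorphism
\[
\cone(\Psi_{v\leftarrow t}\to\Psi_{v\leftarrow u})\xrightarrow{\ \sim\ }
\bigoplus_z\cone(\K_z\to\Psi_{z\leftarrow u})=\bigoplus_z\Phi_{z\leftarrow u},
\]
where $z$ runs over the points of $Z\times_VV_{(v)}$ above $t$.

\smallskip\noindent
(d) (\cite[\S9]{Org}, \cite[Lemma 2.9]{Tak}) A constructible sheaf of modules on an oriented product of varieties is locally constant if all its specialisation maps are bijective.\footnote{The argument is the same as for schemes. Near a point $a$, there is a map from a constant sheaf that is bijective at $a$, hence at all generisations of $a$. Its kernel and cokernel are constructible and vanish on the localisation at $a$, hence on a neighbourhood of $a$.}
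\end{facts}

For a ttfam, let $V_T\subseteq V$ be the zero scheme of $f$, and $\F_T$ the pullback of $\F$ to $V_T$. The next lemma is the reduction of \cite[Remark 4.6.(v)]{Zho}, for which we give a proof.

\begin{lemma}\label{lem:reduction}
If $\F_T$ is locally acyclic over $T$ at all points of $x_T$, then $\phi_f(\F)$ is a local system.
\end{lemma}

\begin{proof}
Let $\rho$ be the coordinate of $\A^1$. At a closed point $(v,s)\in V-x_T$, consider a covector $\lambda\,d\rho+\tau$ of $\A^1\times T$. The component of its pullback along $V_s$ is $\lambda\,df_s$, and $df_s(v)\notin SS\F$. So if the pullback comes from $SS\F$, then $\lambda=0$, and then $\tau=0$. By Fact (a), $\F_V$ is locally acyclic over $\A^1_T$ outside $x_T$. Thus Fact (c) applies with $Z=x_T$, which $f$ identifies with $T$.

By Fact (d), we need only check specialisation maps. Each one is a composite
\[
\Phi_{t\leftarrow u}\to\Phi_{t\leftarrow u'}\to\Phi_{t'\leftarrow u'},
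\]
with $t,t'$ in $T$ and $u,u'$ outside $T$. The first map is an isomorphism by Fact (c) for $t\leftarrow u\leftarrow u'$, since $x_T$ has no point above $u$. The second map factors as
\[
\cone(\F_x\to\Psi_{t\leftarrow u'})\to\cone(\Psi_{t\leftarrow t'}\to\Psi_{t\leftarrow u'})\to\Phi_{t'\leftarrow u'}.
\]
As $t'$ lies in $T$, the Milnor fibre of $f$ at $t\leftarrow t'$ is a Milnor fibre of $V_T\to T$. So $\F_x\to\Psi_{t\leftarrow t'}$ is an isomorphism by hypothesis, and the left arrow is an isomorphism. The right arrow is an isomorphism by Fact (c) for $t\leftarrow t'\leftarrow u'$.
\end{proof}

\section{Preliminaries on algebraic geometry}
Fix a closed point $x\in D$ and an affine neighbourhood $\Spec A$ of $x$ on which $X-U=D$ and $D$ has an equation $h\in A$. Let $\Spec B$ be its preimage in $\overline X$. Then $B$ is a domain, finite over $A=B^G$, and $I_\sigma$ is generated by the elements $b-\sigma b$ for $b\in B$. Since $G$ acts freely on $\overline U$, we have $h\in\sqrt{I_\sigma}$ for $\sigma\neq1$. Hence
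\begin{equation}\label{eq:e}
h^e\in I_\sigma\qquad\text{for all }\sigma\neq1.
\end{equation}
This is the only property of $e$ that we use.

\subsection{A lifting lemma}\label{sec:lift}

\begin{lemma}\label{lem:lift}
Let $O$ be a discrete valuation ring containing $k$, and $R$ a henselian local $O$-algebra with maximal ideal $\m$. Let $\beta:B\to O$ and $\gamma:A\to R$ be $k$-algebra maps such that $\beta(h)\neq0$ and
\[
\gamma(a)-\beta(a)\in\beta(h)^{e|G|}\,\m\qquad\text{for all }a\in A.
\]
Then $\gamma$ extends to a ring map $B\to R[1/\beta(h)]$.
\end{lemma}

\begin{proof}
Put $\delta=\beta(h)^e$. For $\sigma\neq1$, the elements $b\in B$ with $\beta(b-\sigma b)\in\delta\m_O$ form a $k$-subspace, which is proper by \eqref{eq:e}. As $k$ is infinite, some $b$ lies in none of these subspaces. For this $b$, every $d_\sigma=\beta(b-\sigma b)$ with $\sigma\neq1$ divides $\delta$. Put
\[
d=\prod_{\sigma\neq1}d_\sigma,\qquad P(Z)=\prod_{\sigma\in G}(Z-\sigma b)\in A[Z],
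\]
and let $P^\beta$, $P^\gamma$ be the images of $P$ under $\beta$, $\gamma$. Then
\[
P^\beta(\beta(b)+\delta W)=\delta d\cdot Q_0(W),\qquad
Q_0(W)=W\prod_{\sigma\neq1}\Bigl(1+\frac{\delta}{d_\sigma}W\Bigr)\in O[W].
\]
Since $\delta d$ divides $\delta^{|G|}$, the hypothesis gives $P^\gamma(\beta(b)+\delta W)=\delta d\cdot Q(W)$ for some $Q\in R[W]$ congruent to $Q_0$ modulo $\m$. Now $Q_0(0)=0$ and $Q_0'(0)=1$. By Hensel's lemma, $Q$ has a root $w\in\m$, and $Q'(w)$ is a unit. So $c=\beta(b)+\delta w$ is a root of $P^\gamma$, and $(P^\gamma)'(c)=d\,Q'(w)$ in $R[1/\beta(h)]$, where it is a unit.

The conjugates of $b$ are distinct, so $A[b]=A[Z]/(P)$. Thus $b\mapsto c$ extends $\gamma$ to a map $A[b][1/P'(b)]\to R[1/\beta(h)]$. Its source contains $B$: for $b'\in B$, the polynomial $\sum_\sigma\sigma(b')\prod_{\tau\neq\sigma}(Z-\tau b)$ lies in $A[Z]$ and takes the value $b'P'(b)$ at $b$.
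\end{proof}

\subsection{The number of blowups}
This subsection is needed only for Theorem \ref{thm:main}.(iii). As in Ulrich's argument for \cite[Proposition 3.8]{Zho}, we bound the colength of a curve in its normalisation. We use the discriminant in place of the codifferent.

\begin{lemma}\label{lem:blowup}
Let $C$ be a smooth curve through $x$ in an \'etale neighbourhood of $x$, with $i=(C\cdot D)_x<\infty$. Then at most $mi/2$ blowups resolve the singularities of $C\times_X\overline X$ above $x$.
\end{lemma}

\begin{proof}
The algebra $E=B\otimes_A\cO_{C,x}$ is free over $\cO_{C,x}$ and generically \'etale, hence reduced. Its discriminant has valuation at most $mi$. The discriminants of $E$ and of its normalisation $\widetilde E$ differ by the square of the index, so $2\dim_k(\widetilde E/E)\leq mi$. Blowing up a singular point replaces $E$ by a strictly larger subring of $\widetilde E$.
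\end{proof}

\section{The stability of vanishing cycles}

\subsection{Families of test curves}\label{sec:curves}
Throughout this subsection, $(x,\xi)$ is a smooth closed point of $SS\F$. Given a ttfam and a closed point $s\in T$, let $R$ be the henselisation of $V_T$ at $(x,s)$. Every point of $x_T$ specialises to a closed point. So, by Lemma \ref{lem:reduction}, $\phi_f(\F)$ is a local system once we know the following for every $s$:
\begin{center}
$(*)$\quad each cohomology sheaf of $\F$, pulled back to $\Spec R$, is locally acyclic over $T$.
\end{center}

\begin{theorem}\label{thm:divisor}
Suppose that $x\in D$, that $\xi\neq0$, and that $i$ is an integer with $(g^{-1}(0)\cdot D)_x\leq i$ for every ttfun $g$ at $(x,\xi)$. Then the depth of $\F$ at $(x,\xi)$ is at most $N=\max\{2,\ i,\ e\,i\,|G|\}$.
\end{theorem}

\begin{proof}
Take a ttfam whose members are congruent modulo $\m_x^N$, and fix $s$. We prove $(*)$ in three steps.

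\smallskip\noindent
\underline{Step 1: the family is close to a constant one.}
As $\xi\neq0$, we can complete $z=f_s$ to local coordinates $(y,z)$ at $x$, so that $X_{(x)}=\Spec k\{y,z\}$. The map $V_T\to\A^1\times T$ defined by $y$ is \'etale at $(x,s)$, so $R$ is the henselisation of $\A^1\times T$ at $(0,s)$. Put $O=k\{y\}\subseteq R$ and $\n=\m_sR$. Then $R/\n=O$, and $\m_xR=yR$ because both ideals define the section $x_T$. We compare two $O$-algebra maps:
\[
\gamma:k\{y,z\}\to R,\ \text{induced by }V_T\to X,\qquad
\gamma_0:k\{y,z\}\to O\subseteq R,\ z\mapsto0.
\]

Since $T$ is reduced, the congruences say that $f_s-f$ lies in $\m_x^N\cO_V$ near $(x,s)$. It also lies in $\m_s\cO_V$. Its image in $R$ is $\gamma(z)$, so $\gamma(z)\in y^NR\cap\n$. This intersection is $y^N\n$, as $y$ is not a zero divisor in $R/\n$. Since $a-\gamma_0(a)$ is a multiple of $z$, we get
\begin{equation}\label{eq:close}
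\gamma(a)-\gamma_0(a)\in y^N\n\qquad\text{for all }a\in k\{y,z\}.
\end{equation}
Now $\gamma_0(h)$ is a unit times $y^{i_0}$, where $i_0=(f_s^{-1}(0)\cdot D)_x$ satisfies $1\leq i_0\leq i\leq N$. By \eqref{eq:close}, $\gamma(h)$ is also a unit times $y^{i_0}$. So the preimage of $U$ in $\Spec R$ is $\Spec R[1/y]$.

\smallskip\noindent
\underline{Step 2: a constant covering splits $\overline U$.}
Put $K=O[1/y]$. The $K$-point of $U$ defined by $\gamma_0$ lifts to a $K'$-point of $\overline U$, for some finite Galois extension $K'/K$. Let $O'$ be the integral closure of $O$ in $K'$, a discrete valuation ring finite over $O$. As $B$ is integral over $A$, the lift is a map $\beta:B\to O'$ extending $\gamma_0|_A$.

The ring $R'=R\otimes_OO'$ is finite over $R$, and $R'/\n R'=O'$, so $R'$ is local and henselian. It is a filtered colimit of smooth $O'$-algebras, so it is normal, and therefore a domain. Since $N\geq e\,i_0|G|$, the congruence \eqref{eq:close} allows us to apply Lemma \ref{lem:lift} to $O'$ and $R'$. Thus the map $\Spec R'[1/y]\to U$ lifts to $\overline U$.

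\smallskip\noindent
\underline{Step 3: conclusion.}
Let $\cH$ be the pullback to $\Spec R$ of a cohomology sheaf of $\F$. By Step 2, $\cH$ becomes constant on $\Spec R'[1/y]$. This is a connected Galois covering of $\Spec R[1/y]$ with group $\mathrm{Gal}(K'/K)$, obtained from $K'/K$ by base change. So on $\Spec R[1/y]$ the sheaf $\cH$ is given by a representation of $\mathrm{Gal}(K'/K)$, and is pulled back from $\Spec K$. On $\{y=0\}$, which maps to the point $x$, it is constant.

The localisation sequence now exhibits $\cH$ as an extension of two constructible sheaves pulled back from $\Spec O$. These come from an \'etale neighbourhood $C$ of $0$ in $\A^1$, and $\Spec R$ is a henselisation of $C\times T$. So $(*)$ follows from Fact \ref{facts}.(b).
\end{proof}

\begin{proposition}\label{prop:point}
If $\F$ is a local system on a punctured neighbourhood of $x$, its depth at $(x,\xi)$ is $2$.
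\end{proposition}

\begin{proof}
Take any ttfam and fix $s$. By purity (\cite[X, \S3]{SGA1}), the cohomology sheaves of $\F$ are constant on $X_{(x)}-x$. So on $X_{(x)}$ they are built, by shifts and cones, from skyscraper sheaves at $x$ and constant sheaves. A skyscraper pulls back to a constant sheaf on $x_T\cong T$, which is locally acyclic over $T$. This proves $(*)$ if $\F$ vanishes on $X_{(x)}-x$, so assume that it does not.

By Fact \ref{facts}.(b), it remains to see that $V_T$ is, \'etale locally at $(x,s)$, the product of a curve with $T$. If $\xi\neq0$, then $V_T\to T$ is smooth at $(x,s)$ and this is clear. Suppose $\xi=0$. Near $(x,0)$, the smooth surface $SS\F$ contains the zero section, hence equals it. So every member of the family has a nondegenerate critical point at $x$. In local coordinates $(y,z)$ at $x$, we can therefore write
\[
f=ay^2+byz+cz^2,\qquad a,b,c\in\cO_{V,(x,s)},
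\]
with $b^2-4ac$ a unit. Over the henselisation, this quadratic form is a product $w_1w_2$ of two linear forms in $y,z$ that are independent at $(x,s)$. Then $w_1,w_2$ are \'etale coordinates of $V$ over $T$, and they identify $V_T$ \'etale locally with $\{w_1w_2=0\}\times T$.
\end{proof}

\subsection{Generic finiteness of the depth}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work over $X^\circ$, where $D$ is smooth. Let $S$ be the set of smooth points $(x,\xi)$ of $SS\F$ that satisfy one of two conditions:

\smallskip
(1) $(x,\xi)\notin T^*_DX$;

(2) $\xi\neq0$, and $SS\F=T^*_DX$ in a neighbourhood of $(x,\xi)$.

\smallskip\noindent
Both conditions are open on $SS\F$. An irreducible component of $SS\F$ has dimension $2$. So either it is not contained in $T^*_DX$, and its general point satisfies (1), or it is a component of $T^*_DX$, and its general point satisfies (2). Hence $S$ is open and dense.

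Statement (i) is Proposition \ref{prop:point}. Now let $(x,\xi)\in S$ with $x\in D$, and let $g$ be a ttfun at this point. In both cases $\xi\neq0$, so $g^{-1}(0)$ is smooth at $x$. In case (1), $g|_D$ has a simple zero at $x$, so $i_x=1$. In case (2), the scheme-theoretic intersection of the graph of $dg$ with $T^*_DX$ is the zero scheme of $d(g|_D)$. By transversality, $d(g|_D)$ has a simple zero at $x$, so $i_x=2$. Statements (ii) and (iii) now follow from Theorem \ref{thm:divisor} and Lemma \ref{lem:blowup}.
\end{proof}

\begin{example}
Assume $p\mid\ell-1$. On $X=\Spec k[h,y]$, let $\F$ be the extension by zero across $D=\{h=0\}$ of a nontrivial rank one Artin--Schreier sheaf attached to $t^p-t=y/h^p$. Its singular support is the union of the zero section and the line bundle over $D$ spanned by $dy$ (\cite[Example 2.7]{Zho}). With $\tau=ht$, we have $\overline X=\Spec k[h,\tau]$, and $\sigma\in G=\mathbb Z/p$ acts by $\tau\mapsto\tau+\sigma h$. So $I_\sigma=(h)$ for every nontrivial $\sigma$, and $e=1$. At $((0,0),dy)$ we have $i_x=1$, and Theorem \ref{thm:main} bounds the depth by $p$.

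This is the exact value, which Zhou finds by a direct computation (\cite[after Example 4.12]{Zho}). The general bound of \cite{Zho} gives $2^{p(p-1)-1}p+(2p+1)^{p(p-1)}p$ in this case.
\end{example}

We close by relating the argument to earlier work.

\smallskip
(i) Saito (\cite[2.14]{Sai15}) proves a stability theorem for one fixed function with an isolated characteristic point. Its conclusion is an isomorphism of Galois representations, which we do not obtain. The proof compares conductors on nearby curves by embedded resolution (\cite[\S2.1]{Sai15}). Zhou makes this comparison uniform and combines it with the theorem of Deligne and Laumon (\cite{Lau}). Saito also uses Elkik's generalisation of Hensel's lemma to identify a covering with a perturbation of it, with an unspecified exponent (\cite[\S2.2]{Sai15}). We apply that idea to the family of test curves, where a single polynomial suffices and the comparison of conductors becomes unnecessary.

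\smallskip
(ii) Following work of Deligne and Brylinski, Zhukov (\cite{Zhu}) shows that, for solvable $G$, the wild ramification jumps along a smooth curve $C$ depend only on a jet of $C$ of order linear in $(C\cdot D)_x$. Our bound has the same shape. The principle behind Lemma \ref{lem:lift}, that approximate points lift once the precision exceeds a bound on the ramification, is classical. See \cite[1.5]{Fon}, and \cite{AS} for a ramification theory based on it.

\smallskip
(iii) Theorem \ref{thm:divisor} needs no smoothness of $D$, of $\overline X$, or of the preimage of $D$ in $\overline X$, whereas \cite[Theorem 4.10]{Zho} assumes all three. For example, it applies at a singular point of $D$, with $i=\mathrm{mult}_xD$, whenever $\xi$ vanishes on no line of the tangent cone. It says nothing when the test curves have unbounded contact with $D$. In particular, we do not prove Zhou's conjecture that the depth is finite at all smooth points of $SS\F$, in every dimension.

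\end{document}
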